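\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent{\tt Step~#1}: {\em #2}}

\title{Blow-up and friction-independent well-posedness\\ for the Navier-Stokes system\\ with time-dependent Robin-type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unforced 3D Navier-Stokes system in a bounded domain with the boundary conditions $\nu\cdot u=0$ and $\nu\times\curl u=\beta(t,x)u$, where $\beta\ge0$, so that the wall can only remove energy. In every convex domain with a sufficiently sharp edge we construct one scalar friction $\beta$, of the scale-invariant size $O((T-t)^{-1/2})$, for which the velocity blows up no later than $T$ for a residual set of initial data, including arbitrarily small ones. In a smooth domain this is impossible. There the system is locally well-posed in $L^3$, and globally well-posed for small data, for every square integrable friction, with an existence time and a smallness threshold that do not depend on the friction.
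\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ and outer unit normal $\nu$. This paper concerns the unforced system
\begin{equation}\tag{RNS}
\left\{\begin{array}{rclcl}
\partial_tu-\Delta u+\nabla\pi-u\times\curl u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[3pt]
\dv u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[3pt]
\nu\cdot u=0,\quad\nu\times\curl u&=&[\beta u]_{\rm tan}&\mbox{on}&(0,\tau)\times\Gamma\\[3pt]
u(0)&=&u_0&\mbox{in}&\Omega,
\end{array}\right.
\end{equation}
where $[\,\cdot\,]_{\rm tan}$ is the tangential part. By a {\em friction} we mean a $3\times3$ matrix $\beta(t,x)$, square integrable over $\Gamma$ and bounded time intervals, such that $\beta\xi\cdot\xi\ge0$ for all $\xi$. On flat parts of $\Gamma$ the boundary condition is Navier's slip law. On curved parts the two differ by a curvature term. We write $H$ for the space of divergence-free $L^2$ fields tangent to $\Gamma$, and $V=H\cap H^1$.

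Monniaux and Ouhabaz \cite{MO} solved (RNS) for small $u_0\in V$ in two classes of domains, ${\mathscr C}^{1,1}$ and convex. Their friction is bounded, symmetric and piecewise H\"older continuous in time of order greater than $1/2$, and their smallness threshold depends on it. Is anything needed beyond the sign of $\beta$? For the scalar heat equation the maximum principle gives bounds that are uniform over all nonnegative Robin coefficients. We show that for (RNS) the answer depends on the domain.

In cylindrical coordinates $(r,\theta,z)$ let $\Theta_\alpha=\{r>0,\ |\theta|<\alpha\}$, and let $B_\rho=\{|x|<\rho\}$. We say that $\Omega$ has an {\em edge of half-angle $\alpha$} if, in suitable Cartesian coordinates, $\Omega\cap B_\rho=\Theta_\alpha\cap B_\rho$ for some $\rho>0$. The main results are the following two theorems.

\begin{theorem}\label{thm:blow}
There are absolute constants $\alpha_0,C_0>0$ with the following property. Let $\Omega$ be a bounded convex domain with an edge of half-angle $\alpha\le\alpha_0$, and let $T>0$. There is a scalar friction $\beta$, Lipschitz in $x$ and piecewise constant in $t$ on each $[0,\tau]$ with $\tau<T$, such that
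\begin{equation}\label{size}
0\le\beta(t,x)\le\frac{C_0\,\alpha}{\sqrt{T-t}},\qquad\beta(t,x)=0\ \mbox{ for }|x|\ge C_0\sqrt{T-t},
\end{equation}
and such that, for every $u_0$ outside a meagre subset of $V$, the solution of {\rm(RNS)} blows up at some time $T^*\le T$:
$$
u\in{\mathscr C}([0,T^*),V),\qquad\int_0^{T^*}\|u(t)\|_6^4\dd t=\infty .
$$
In particular the velocity becomes unbounded, and this happens for arbitrarily small data.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $\Omega$ be a bounded ${\mathscr C}^\infty$ domain and let $u_0\in H\cap L^3$.
\begin{enumerate}
\item There is $\tau>0$, depending only on $\Omega$ and $u_0$, such that for every friction {\rm(RNS)} has a unique regular solution on $(0,\tau)$. Its norm in $L^\infty(0,\tau,L^3)\cap L^4(0,\tau,L^6)$ is bounded independently of the friction.
\item There are $\epsilon,C>0$, depending only on $\Omega$, such that if $\|u_0\|_3\le\epsilon$, then for every friction on $(0,\infty)\times\Gamma$ the solution is global and
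$$
\|u\|_{L^\infty(0,\infty,L^3)}+\sup_{t\ge0}\|u\|_{L^4(t,t+1,L^6)}\le C\|u_0\|_3 .
$$
\end{enumerate}
\end{theorem}

Regular solutions are weak solutions in the Serrin class $L^4(0,\tau,L^6)$; the precise definition is in Section~\ref{sec:back}. Theorem~\ref{thm:blow} applies, for instance, to a sufficiently flat tetrahedron, and its friction satisfies all the hypotheses of \cite{MO} on each $[0,\tau]$, $\tau<T$. This friction is unbounded near the point $(T,0)$. That is unavoidable, and the exponent in \eqref{size} is optimal (Remark~\ref{rem:sharp}). The theorem therefore says nothing about large data with bounded friction. On the other hand, the singularity of $\beta$ does not by itself explain the blow-up: any friction satisfying \eqref{size} on a smooth boundary is covered by Theorem~\ref{thm:smooth}. We do not know whether Theorem~\ref{thm:smooth} extends to ${\mathscr C}^{1,1}$ domains.

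For $\beta=0$ the $L^3$ theory in Lipschitz domains is due to Mitrea and Monniaux \cite{MM}. The closest predecessors of Theorem~\ref{thm:smooth} are the estimates of Amrouche, Escobedo and Ghosh \cite{AEG} and of Gariboldi and Takahashi \cite{GT}, which are uniform for large scalar frictions independent of time. On the side of singularities, Scheffer \cite{Sch} obtained blow-up with a dissipative force acting inside the fluid, and rough coefficients in the principal part are known to produce blow-up in linear parabolic systems, see Mooney \cite{Moo}. Blow-up in $\R^3$ with a smooth body force was recently obtained by OpenAI; see Lei and Ren \cite{LR}, who also report an announcement of Alp\"oge and Buckmaster on the unforced case. We use none of these results. To our knowledge, Theorem~\ref{thm:blow} is the first example of a singularity produced by wall friction alone.

The mechanism behind Theorem~\ref{thm:blow} is linear. In a thin wedge, wall friction acts like a damping in the bulk. Because of the pressure, two short bursts of damping can drive a large circulation through a tiny aperture, much as in a hydraulic ram. This step is repeated at smaller and smaller scales, a scheme also found in \cite{Sch} and \cite{Tao}. The resulting instability is expressed by a three-term inequality of the kind used by Simon \cite{Sim}. For Theorem~\ref{thm:smooth} we remove the pressure with a curved version of Ukai's half-space transformation \cite{Uk}. This leaves a heat equation with a nonlocal boundary term, for which we prove an $L^p$-dissipativity estimate in the spirit of Cialdea and Maz'ya \cite{CM}. The kernel of the boundary term is of the type studied for the Lam\'e system in \cite{Sco}.

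Section~\ref{sec:back} collects the tools. Section~\ref{sec:damp} constructs the unstable damping in $\R^3$, and Section~\ref{sec:edge} transfers it to convex domains. Section~\ref{sec:smooth} contains the linear estimate in smooth domains. Both theorems are proved in Section~\ref{sec:NS}.

\section{Background material}\label{sec:back}

In this section $\Omega$ is bounded and either convex or smooth. Let $W_T$, respectively $W_N$, be the space of $L^2$ fields with divergence and curl in $L^2$ and with $\nu\cdot u=0$, respectively $\nu\times u=0$, on $\Gamma$. Both embed continuously in $H^1$, and if $\Omega$ is convex, then
\begin{equation}\label{gaffney}
\|\nabla u\|_2^2\le\|\dv u\|_2^2+\|\curl u\|_2^2,\qquad u\in W_T\cup W_N ;
\end{equation}
see \cite[Theorems 2.9, 2.12, 2.17]{ABDG} and the proof of the last one. Thus $V=W_T\cap H$. The orthogonal projection $\PP$ onto $H$ does not change the curl, so it maps $H^1$ into $V$.

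In the convex case we use on $V$ the equivalent norm $\|u\|_V=\|\curl u\|_2$. The Sobolev inequality and the $W^{1,1}$ trace theorem, applied to $|u|^2$ and $|u|^4$, give
\begin{equation}\label{sob}
\|u\|_6\le C\|u\|_V,\quad\|u\|_3^2+\|u\|_{L^2(\Gamma)}^2\le C\|u\|_2\|u\|_V,\quad\|u\|_{L^4(\Gamma)}^4\le C\|u\|_6^3\|u\|_V .
\end{equation}
By scaling, the same constant works for all dilates of $\Omega$.

Let $Y_\tau$ be the space of $u\in L^2(0,\tau,V)$ whose trace is in $L^4((0,\tau)\times\Gamma)$. Given a friction $\beta$, $u_0\in H$ and a matrix field $F\in L^2((0,\tau)\times\Omega)$, a solution of the {\em Robin-Stokes system} is a $u\in Y_\tau$ such that $u(0)=u_0$ and
\begin{equation}\tag{RS}
\frac{\rm d}{{\rm d}t}\langle u,\varphi\rangle+\langle\curl u,\curl\varphi\rangle+\langle\beta u,\varphi\rangle_\Gamma=-\langle F,\nabla\varphi\rangle\qquad\mbox{for all }\varphi\in V.
\end{equation}
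A {\em regular solution} of (RNS) is a $u\in Y_\tau\cap L^4(0,\tau,L^6)$ that solves (RS) with $F=-u\otimes u$.

\begin{lemma}\label{lem:uniq}
A solution of {\rm(RS)} belongs to ${\mathscr C}([0,\tau],H)$ and satisfies the energy equality. Solutions of {\rm(RS)} and regular solutions of {\rm(RNS)} are unique.
\end{lemma}

\begin{proof}
Since $\beta u\in L^{4/3}((0,\tau)\times\Gamma)$, the derivative $\partial_tu$ lies in the dual of $Y_\tau$. Mollification in time gives the continuity and the energy equality, and hence uniqueness for (RS). The difference $w$ of two regular solutions $u,\tilde u$ satisfies
$$
\tfrac12\tfrac{\rm d}{{\rm d}t}\|w\|_2^2+\|\curl w\|_2^2\le C(\|u\|_6+\|\tilde u\|_6)\|w\|_2^{1/2}\|w\|_{H^1}^{3/2},
$$
and Young's inequality and Gronwall's lemma give $w=0$.
\end{proof}

For a bounded scalar $\beta\ge0$ independent of time, let $A_\beta$ be the self-adjoint operator in $H$ defined by the form $\langle\curl u,\curl\varphi\rangle+\langle\beta u,\varphi\rangle_\Gamma$ on $V$. We put $A=A_0$.

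\begin{lemma}\label{lem:bounded}
Let $\Omega$ be convex and assume that $\beta\nu$ is the trace of a Lipschitz field $m$. Then $\|u\|_\infty+\|\curl u\|_6\le C\|A_\beta u\|_2$ for $u\in D(A_\beta)$.
\end{lemma}

\begin{proof}
Let $\omega=\curl u$ and $h=\omega-u\times m$. Since $\nu\times(u\times m)=\beta u$ on $\Gamma$, Green's formula gives
$\langle h,\curl\varphi\rangle=\langle A_\beta u-\curl(u\times m),\varphi\rangle$ for $\varphi\in V$. Take $\varphi=\PP\phi$ with $\phi\in H^1$ arbitrary. We obtain $\curl h=\PP(A_\beta u-\curl(u\times m))$ and $\nu\times h=0$. Also $\dv h=-\dv(u\times m)\in L^2$. Hence $h\in W_N\subset L^6$, which bounds $\|\omega\|_6$.

For $k>0$ let $g=(1-k/|u|)_+$ and apply \eqref{gaffney} to $gu\in W_T$. The term $|u|^2|\nabla g|^2$ occurs on both sides and cancels. As $|u|\nabla g=(1-g)\nabla|u|$ on $\{g>0\}$, what remains implies
$$
\int\bigl(g^2+2g(1-g)\bigr)\bigl|\nabla|u|\bigr|^2\le\int g^2|\omega|^2+2g(1-g)|\omega|\,\bigl|\nabla|u|\bigr|.
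$$
Therefore $\int g|\nabla|u||^2\le\int g|\omega|^2$. Integration against $k^{n-3}\dd k$ gives $\int|u|^{n-2}|\nabla|u||^2\le\int|u|^{n-2}|\omega|^2$ for $n\ge4$. By the Sobolev and H\"older inequalities, $X_n=\max(\|\omega\|_6,\|u\|_{3n/2})$ satisfies $X_{2n}\le(Cn^2)^{1/n}X_n$. Iterating, we get $\|u\|_\infty\le CX_4$.
\end{proof}

\section{The damped Stokes system in the whole space}\label{sec:damp}

In this section all fields are defined on $\R^3$ and have the form $u_r(r,z)e_r+u_z(r,z)e_z$. Their norms refer to the measure ${\rm d}x/2\pi$, and $\PP$ is the Leray projection of $\R^3$. Let $\cH$ be the space of such fields that are divergence-free and in $L^2$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. Let $\cV$ be the space of those that are divergence-free, in $L^6$, and have $\|u\|_\cV:=\|\nabla u\|=\|\curl u\|<\infty$. Smooth compactly supported fields are dense in both spaces.

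A {\em damping} is a nonnegative Lipschitz function of $(r,z)$ with bounded support. We consider
\begin{equation}\label{damped}
\partial_tu-\Delta u+\PP(bu)=0 .
\end{equation}

\begin{theorem}\label{thm:damp}
There are $\lambda\in(0,1)$, $\mu\ge10$ and a function $b$ on $(-\infty,0)\times\R^3$ such that:
\begin{enumerate}
\item $b(\lambda^2t,\lambda x)=\lambda^{-2}b(t,x)$. On $[-1,-\lambda^2)$, the map $t\mapsto b(t,\cdot)$ is a step function whose values are dampings, and its last value is $0$.
\item If $u$ solves \eqref{damped} with $u(-1)=w\in\cV$, and $a_k=\lambda^{k/2}\|u(-\lambda^{2k})\|_\cV$, then
\begin{equation}\label{three}
4\mu a_1\le a_2+\mu^2a_0\ \mbox{ for every }w,\qquad a_1>4\mu a_0\ \mbox{ for some }w.
\end{equation}
\end{enumerate}
\end{theorem}

We identify $u=\curl(r^{-1}\psi e_\theta)$ with its stream function $\psi$, defined on the half-plane $\Pi=\{(r,z):r>0\}$. Then $\cH$ is the space of $\psi$ with $\int_\Pi(r^{-1}|\nabla\psi|^2+r^{-3}\psi^2)\dd r\dd z<\infty$. The first term controls the second by Hardy's inequality, and ${\mathscr C}_c^\infty(\Pi)$ is dense. With $f=\psi/r^2$,
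$$
\|\psi\|^2=\int_\Pi r^{-1}|\nabla\psi|^2\dd r\dd z=\int_\Pi r^3|\nabla f|^2\dd r\dd z .
$$
Thus {\em truncating $\psi$, or truncating $f$, does not increase the norm}. The heat semigroup acts on $f$ as the heat semigroup of $\R^4\times\R$. It therefore preserves positivity and does not increase
$$
[\psi]:=\|\psi/r^2\|_\infty\le\tfrac12\|u\|_\infty .
$$
Write $\curl u=\omega(\psi)e_\theta$. If $\omega(\psi)$ is bounded on bounded sets and $\xi\in\cH$ has bounded support, then
\begin{equation}\label{pair}
(\psi,\xi)=\int_\Pi\omega(\psi)\,\xi\dd r\dd z .
\end{equation}
The dilation $Du=\lambda u(\lambda\,\cdot)$ acts on stream functions by $D\psi=\lambda^{-1}\psi(\lambda\,\cdot)$. It satisfies $\|Du\|_\cV=\lambda^{1/2}\|u\|_\cV$, $[D\psi]=\lambda[\psi]$ and $e^\Delta D=De^{\lambda^2\Delta}$.

For a damping $b$, the operator $\PP b$ is bounded, self-adjoint and nonnegative on $\cH$, and compact from $\cV$ to $\cH$. As $\kappa\to\infty$, $e^{-\kappa\PP b}$ converges strongly on $\cH$ to the orthogonal projection $P_b$ onto the fields that vanish on $\{b>0\}$. Let $Q$ multiply the stream function by a radial cut-off equal to $1$ near the support of $b$. Then $Q:\cV\to\cH$ is compact and $e^{-\kappa\PP b}-I=(e^{-\kappa\PP b}-I)Q$. So $P_b$ extends to $\cH+\cV$, and
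\begin{equation}\label{kappa}
e^{-\kappa\PP b}-I\longrightarrow P_b-I\quad\mbox{in the norm of }{\mathscr L}(\cV,\cH),
\end{equation}
the limit being compact. We first treat two idealized bursts, during which viscosity is ignored.

\begin{lemma}\label{lem:ram}
There are dampings $b_1,b_2$ and $\lambda\in(0,1)$ such that $M_0=e^\Delta DP_{b_2}e^{-\PP b_1}e^\Delta$ has spectral radius at least $3$ on $\cV$.
\end{lemma}

\begin{proof}
Let $E$ be the element of least norm in $\cH$ with $E=1$ on $\{r\ge1,\ |z|\le r\}$. It exists because $\min(1,2r^2/(1+z^2))$ is a competitor, and $E\ge0$ by truncation. It describes the potential flow through an aperture of radius $1$. Put $\hat E=E/\|E\|^2$ and $\phi=e^{2\Delta}\hat E$.

\step1{The first burst creates a large amount of vorticity.}
The function $\phi$ is smooth, positive in $\Pi$ and zero on the axis. So there is $\chi\in{\mathscr C}_c^\infty(\Pi)$ with $0\le\chi\le1$ and $c:=\frac12\int_\Pi r^{-1}\chi^2\partial_r\phi>0$. Let
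$$
b_1=\varepsilon\chi\,(1+\sin nr),\qquad S=e^{-\PP b_1},\qquad\xi=\chi\cos nr .
$$
We have $\|\xi\|\le Cn$ and $\|S\phi-\phi+\PP b_1\phi\|\le2\varepsilon^2\|\phi\|$, and $(\phi,\xi)=O(1)$ by \eqref{pair}. Moreover, as $n\to\infty$,
$$
-(\PP b_1\phi,\xi)=-\int_\Pi r^{-1}b_1\nabla\phi\cdot\nabla\xi=\varepsilon n\,(c+o(1)).
$$
Hence $(S\phi,\xi)\to\infty$ for a small fixed $\varepsilon$. Since $|\xi|\le1$, \eqref{pair} allows us to fix $n$ so that $\omega_1=\omega(S\phi)$ satisfies $\int_{{\rm supp}\chi}|\omega_1|>10$.

The function $b_1$ is smooth in $\R^3$, so $\PP b_1$ is bounded on $H^3(\R^3)$. Thus $\|Su-u\|_{H^3(\R^3)}\le C\|u\|_{H^3(B_R)}$ for velocity fields $u$, with $R$ large. Together with $H^3\subset W^{1,\infty}$ and the smoothing of the heat semigroup, this gives for $\psi\in\cH$ and every $R$
\begin{equation}\label{Sbound}
[Se^{2\Delta}\psi]\le C[\psi],\qquad\sup_{B_R}|\omega(Se^{2\Delta}\psi)|\le C_R\min\bigl([\psi],\|e^\Delta\psi\|_\cV\bigr).
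\end{equation}

\step2{The second burst leaves open only one channel.}
One of the sets $\{\pm\omega_1>0\}\cap{\rm supp}\,\chi$ carries an integral of $\omega_1$ of modulus greater than $5$. Approximate it in measure by finitely many disjoint closed squares. Attach these one at a time, by thin corridors, to a small triangle $\{|z|\le r\le\delta\}$. We obtain a closed Jordan polygon $J\subset\Pi\cup\{0\}$, equal to $\{|z|\le r\}$ near $0$, with $|\int_J\omega_1|>5$. Choose a slightly larger closed Jordan polygon $J'\subset\overline\Pi$ that is a neighbourhood of $J$ in $\overline\Pi$, meets the axis in one segment, and satisfies $\int_{J'\setminus J}|\omega_1|<1$. For a fixed large $R$ and small $\lambda$ let
$$
K_+=J\cap\{r\ge\lambda\},\qquad K_-=\bigl([0,R]\times[-R,R]\bigr)\setminus J',
$$
and let $b_2$ be the distance to the complement of $K_+\cup K_-$ in the $(r,z)$-plane.

Both sets have connected interior, and $K_-$ borders the axis along segments. So the range of $P_{b_2}$ in $\cH$ consists of the $\psi$ that are constant on $K_+$ and zero on $K_-$. Let $\eta_\lambda$ be the element of least norm that equals $1$ on $K_+$ and $0$ on $K_-$. Let $P^0$ be the orthogonal projection onto the $\psi$ that vanish on both sets. Then
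\begin{equation}\label{split}
P_{b_2}\psi=\frac{(\psi,\eta_\lambda)}{\|\eta_\lambda\|^2}\,\eta_\lambda+P^0\psi .
\end{equation}
By minimality and truncation, $\eta_\lambda=0$ outside $J'$ and $0\le\eta_\lambda\le\min(1,r^2/\lambda^2)$. Likewise, $\psi-P^0\psi$ has the least norm among functions that agree with $\psi$ on $K_+\cup K_-$. Truncation of its quotient by $r^2$ gives $[\psi-P^0\psi]\le[\psi]$, so
\begin{equation}\label{P0}
[P^0\psi]\le2[\psi].
\end{equation}

\step3{$E_\lambda:=\eta_\lambda(\lambda\,\cdot)$ converges to $E$ in $\cH$ as $\lambda\to0$.}
Let $\chi_0$ be a radial cut-off, equal to $1$ near $0$ and supported in a ball that misses $K_-$ and in which $J$ is a sector. Let $\eta\in{\mathscr C}^\infty_c(\Pi)$ vanish on $K_-$ and equal $1$ on $J\cap{\rm supp}(1-\chi_0)$. Then $\chi_0E(\cdot/\lambda)+(1-\chi_0)\eta$ competes with $\eta_\lambda$. Since $\|\psi(\lambda\,\cdot)\|^2=\lambda\|\psi\|^2$, we get
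$$
\|E_\lambda\|\le\|\chi_0(\lambda\,\cdot)E\|+C\lambda^{1/2}\longrightarrow\|E\|,
$$
by Hardy's inequality. Every weak limit of $E_\lambda$ competes with $E$, and so equals $E$. The convergence is therefore strong.

\step4{A growing orbit.}
Let $L=DP_{b_2}Se^{2\Delta}$ and $\hat E_\lambda=E_\lambda/\|E_\lambda\|^2=D\eta_\lambda/\|\eta_\lambda\|^2$. By \eqref{pair} and \eqref{split},
$$
L\psi=\ell(\psi)\hat E_\lambda+Z\psi,\qquad\ell(\psi)=\int_{J'}\omega(Se^{2\Delta}\psi)\,\eta_\lambda,\qquad Z=DP^0Se^{2\Delta}.
$$
By \eqref{Sbound}, \eqref{P0} and $[E_\lambda]\le1$, there is $C\ge1$ independent of $\lambda$ such that
$$
|\ell(\psi)|\le C\min\bigl([\psi],\|e^\Delta\psi\|_\cV\bigr),\qquad[\hat E_\lambda]\le C,\qquad[Z\psi]\le C\lambda[\psi].
$$
The choice of $J$ and $J'$ gives $\liminf_{\lambda\to0}|\ell(\hat E)|>4$. By Step~3 we can fix $\lambda$ with $|\ell(\hat E_\lambda)|\ge4$ and $C^3\lambda\le1$. If $[\psi]\le C|\ell(\psi)|$, then
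$$
|\ell(L\psi)|\ge(4-C^3\lambda)|\ell(\psi)|\ge3|\ell(\psi)|,\qquad[L\psi]\le2C|\ell(\psi)|\le C|\ell(L\psi)| .
$$
Starting from $\psi=\hat E_\lambda$, we obtain $|\ell(L^k\psi)|\ge3^k$ for all $k$. As $M_0e^\Delta=e^\Delta L$, it follows that $\|M_0^ke^\Delta\psi\|_\cV\ge3^k/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:damp}]
Apply successively the dampings $0$, $b_1/\sigma$, $\kappa b_2/\sigma$ and $0$, for times $1$, $\sigma$, $\sigma$ and $\lambda^2$. The solution operator of \eqref{damped}, followed by $D$, is
$$
M=e^\Delta D\,e^{\sigma\Delta-\kappa\PP b_2}\,e^{\sigma\Delta-\PP b_1}\,e^\Delta .
$$
For any damping $b$, Duhamel's formula reads
$$
e^{\sigma\Delta-\PP b}=e^{\sigma\Delta}-\int_0^1e^{(1-s)(\sigma\Delta-\PP b)}\,\PP b\,e^{s\sigma\Delta}\dd s .
$$
Here $\|e^{s\sigma\Delta}-I\|_{\cV\to\cH}\le\sqrt\sigma$, the operator $\PP b:\cV\to\cH$ is compact, and the contractions $e^{s(\sigma\Delta-\PP b)}$ converge strongly on $\cH$ as $\sigma\to0$. Hence $e^{\sigma\Delta-\PP b}-I$ converges in ${\mathscr L}(\cV,\cH)$ to the compact operator $e^{-\PP b}-I$. Using \eqref{kappa} and the identity $G_2G_1-I=G_2(G_1-I)+(G_2-I)$, we see that $M\to M_0$ in ${\mathscr L}(\cV)$ when first $\sigma\to0$ and then $\kappa\to\infty$.

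Both $M$ and $M_0$ are compact perturbations of operators of norm at most $\lambda^{1/2}$. Outside the disc of that radius their spectra consist of isolated eigenvalues, and isolated eigenvalues persist under perturbations small in norm. We can therefore fix $\kappa$ and $\sigma$ so that $M$ has spectral radius greater than $2$.

Choose $\varrho\in(1,2)$ such that the circle of radius $\varrho$ misses the spectrum. Split $w=w_++w_-$ according to the spectrum outside and inside this circle, and put $\mu=\varrho^n$. There are $\varepsilon_n\to0$ such that
$$
\mu\|M^nw\|_\cV\le\varepsilon_n\bigl(\|M^{2n}w_+\|_\cV+\mu^2\|w_-\|_\cV\bigr)\le C\varepsilon_n\bigl(\|M^{2n}w\|_\cV+\mu^2\|w\|_\cV\bigr).
$$
Fix $n$ such that $C\varepsilon_n\le1/4$, $\mu\ge10$ and $\|M^n\|>4\mu$. Now $M^n$ is the solution operator for $n$ successively rescaled copies of our sequence of dampings, followed by the dilation of ratio $\lambda^n$. Rename $\lambda^n$ as $\lambda$. A parabolic change of scale and a translation in time, which do not affect \eqref{three}, turn the time interval into $[-1,-\lambda^2)$. Finally extend $b$ by the scaling relation.
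\end{proof}

\section{The Robin-Stokes system near a sharp edge}\label{sec:edge}

Let $b,\lambda,\mu$ be given by Theorem~\ref{thm:damp}. Let $\Omega$ be a bounded convex domain with an edge of half-angle $\alpha$. Put $t_k=T-\lambda^{2k}$ and, for a large integer $k_0$,
\begin{equation}\label{beta}
\beta(t,x)=\alpha\,r\,b(t-T,x)\ \mbox{ for }t_{k_0}\le t<T,\qquad\beta(t,x)=0\ \mbox{ for }t<t_{k_0}.
\end{equation}
Since $b\le C/|t|$ and $b$ is supported in $\{|x|\le C|t|^{1/2}\}$, \eqref{size} holds. If $k_0$ is large, $\beta$ is supported on the two faces of the wedge. For fixed $t\ge t_{k_0}$ the field $m=b\,r\theta\,e_\theta$ is Lipschitz, with $\dv m=b$ and $m=\beta\nu$ on $\Gamma$. So Lemma~\ref{lem:bounded} applies, and the divergence theorem gives
\begin{equation}\label{thin}
\langle\beta v,\varphi\rangle_\Gamma=\langle bv,\varphi\rangle+\langle m,\nabla(v\cdot\varphi)\rangle,\qquad|m|\le\alpha rb .
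\end{equation}
Let $U_k\in{\mathscr L}(V)$ be the solution operator of (RS) with $F=0$ from $t_k$ to $t_{k+1}$. Put $|w|_k=\lambda^{k/2}\|w\|_V$.

\begin{theorem}\label{thm:edge}
There is an absolute $\alpha_0>0$ such that if $\alpha\le\alpha_0$ and $k_0$ is large enough, then for all $k\ge k_0$
\begin{align}
4\mu|U_kw|_{k+1}&\le|U_{k+1}U_kw|_{k+2}+2\mu^2|w|_k&&\mbox{for every }w\in V,\label{H1}\\
|U_kw|_{k+1}&>3\mu|w|_k&&\mbox{for some }w\in V.\label{H2}
\end{align}
\end{theorem}

\begin{proof}
Call a bounded convex domain $(\alpha,\rho)$-admissible if it coincides with $\Theta_\alpha$ in $B_\rho$ and
\begin{equation}\label{hardy}
\|w\|_{L^2(\Omega\cap B_R)}\le2R\|w\|_V\qquad\mbox{for all }w\in V,\ R\le\rho .
\end{equation}
Our domain is admissible for small $\rho$. Indeed, along a ray from the origin with unit direction $\zeta$,
$$
|w(s\zeta)|^2\le2|w(s'\zeta)|^2+\frac2s\int_s^{s'}|\nabla w(\sigma\zeta)|^2\sigma^2\dd\sigma\qquad(s<s').
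$$
Integrating over $\Omega\cap B_R$ and averaging $s'$ over a fixed interval gives $\|w\|^2_{L^2(\Omega\cap B_R)}\le(R^2+C_\Omega R^3)\|w\|_V^2$ for small $R$. The substitution
\begin{equation}\label{rescale}
u\mapsto\lambda^ku(T+\lambda^{2k}t,\lambda^kx)
\end{equation}
turns $\Omega$ into an $(\alpha,\lambda^{-k}\rho)$-admissible domain, $t_k$ into $-1$, $\beta$ into $\alpha rb(t,x)$, and $|\cdot|_k$ into $\|\cdot\|_V$. So it suffices to prove the rescaled forms of \eqref{H1} and \eqref{H2} for all admissible domains with $\alpha$ and $1/\rho$ below an absolute constant.

Suppose that one of them fails along a sequence of $(\alpha_j,\rho_j)$-admissible domains $\Omega_j$ with $\alpha_j\to0$ and $\rho_j\to\infty$. By convexity, $\Omega_j\subset\Theta_{\alpha_j}$. We divide the volume and surface measures of $\Omega_j$ by $2\alpha_j$. For large $j$, a smooth compactly supported element of $\cH$ then restricts to an element of $V$ with the same norms. Its curl is normal to the boundary. We say that $w_j\to w$ {\em locally} if $\|w_j-w\|_{L^2(\Omega_j\cap B_R)}\to0$ for every $R$.

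\step1{If $\|w_j\|_V\le1$, a subsequence converges locally to some $w\in\cV$ with $\|w\|_\cV\le1$.}
Define an axisymmetric field $\bar w_j$ on $B_{\rho_j}$ by averaging the $r$- and $z$-components of $w_j$ over $\theta$ and discarding the $\theta$-component. The $\theta$-component of $w_j$ vanishes on both faces. Hence Poincar\'e's inequality in $\theta$, with \eqref{gaffney} and \eqref{hardy}, gives $\|w_j-\bar w_j\|_{L^2(\Omega_j\cap B_R)}\le C\alpha_jR$. For the same reason, each nonzero entry of $\nabla\bar w_j$ in the cylindrical frame is the angular mean of the corresponding entry of $\nabla w_j$. So $\dv\bar w_j=0$ and $\|\nabla\bar w_j\|\le1$; the axis has codimension two and is removable. Rellich's theorem gives a limit $w$ with $\|\nabla w\|\le1$ and $\|w\|_{L^2(B_R)}\le2R$. The last bound excludes a nonzero constant at infinity, so $w\in\cV$.

\step2{The evolutions without friction converge.}
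Let $y_j(t)=e^{-(t+1)A}w_j$. Then $\|y_j(t)\|_V\le1$ and $\|y_j(t)-y_j(s)\|_2\le|t-s|^{1/2}$. By Step~1 and the Arzel\`a-Ascoli theorem, a subsequence converges locally, uniformly on bounded time intervals. The limit $y$ is bounded in $\cV$, and $y-w$ is continuous in $\cH$. Testing with smooth compactly supported elements of $\cH$ shows that $y$ solves the heat equation. Hence $y(t)=e^{(t+1)\Delta}w$.

\step3{The effect of the friction converges in norm.}
Fix $t_*\in\{-\lambda^2,-\lambda^4\}$. In this step, replace $b$ by $0$ after $t_*$. Let $u_j$ solve (RS) with $F=0$ and $u_j(-1)=w_j$, and let $u$ solve \eqref{damped} with $u(-1)=w$. Put $d_j=u_j-y_j$ and $d=u-y$. Since $by$ is bounded in $L^2$, we have $d\in H^1(-1,0,\cH)\cap L^2(-1,0,H^2)$. Choose a smooth $\cH$-valued $\tilde d$, compactly supported in space, with $\tilde d(-1)=0$ and within $\varepsilon$ of $d$ in this norm. Then
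$$
\partial_t\tilde d-\Delta\tilde d+b(\tilde d+y)+\nabla q=f
$$
for some $q$ and an axisymmetric $f$ with $\|f\|_{L^2(-1,0,L^2)}\le C\varepsilon$. Subtract this from the equation for $d_j$ and test with $\varphi=d_j-\tilde d\in V$. By \eqref{thin} and $\beta\ge0$,
$$
\tfrac12\tfrac{\rm d}{{\rm d}t}\|\varphi\|_2^2+\|\varphi\|_V^2\le\langle b(y-y_j)-f,\varphi\rangle-\bigl\langle m,\nabla\bigl((\tilde d+y_j)\cdot\varphi\bigr)\bigr\rangle .
$$
The last term is at most $C_\varepsilon\alpha_j(\|\varphi\|_2+\|\varphi\|_V)$ in modulus. Thus $\limsup_j\sup_t\|d_j-\tilde d\|_2\le C\varepsilon$, and so $\|d_j(t)\|_2\to\|d(t)\|$ for each $t$.

There is no friction near $t_*$. There the functions $\|d_j(t)\|_2^2$ are convex by the spectral theorem, with derivatives $-2\|d_j(t)\|_V^2$, and the same holds for $d$. Pointwise convergence of convex functions to a differentiable one implies convergence of the derivatives. Hence $\|d_j(t_*)\|_V\to\|d(t_*)\|_\cV$. Since $y_j$ and $y$ have norm at most $1$,
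\begin{equation}\label{compare}
\limsup_j\bigl|\,\|u_j(t_*)\|_V-\|u(t_*)\|_\cV\bigr|\le2 .
\end{equation}

\step4{Conclusion.}
If \eqref{H1} fails for unit vectors $w_j$, then \eqref{compare} contradicts the first part of \eqref{three}, because $8\mu+2<\mu^2$. For \eqref{H2}, choose a smooth compactly supported unit vector $w$ in the second part of \eqref{three}, and let $w_j$ be its restriction. Since $4\mu-2>3\mu$, \eqref{compare} gives \eqref{H2} along a subsequence, again a contradiction.
\end{proof}

\section{The Robin-Stokes system in smooth domains}\label{sec:smooth}

In this section $\Omega$ is a bounded ${\mathscr C}^\infty$ domain.

\begin{theorem}\label{thm:lin}
Let $3\le p<3+\sqrt3$ and $\tau\le1$. For every friction, every $u_0\in H\cap L^p$ and every $F\in L^2(0,\tau,L^p)$, the system {\rm(RS)} has a unique solution, and
\begin{equation}\label{lin}
\|u\|_{L^\infty(0,\tau,L^p)}+\|u\|_{L^p(0,\tau,L^{3p})}+\|u\|_{L^{4p/3}((0,\tau)\times\Gamma)}\le C\bigl(\|u_0\|_p+\|F\|_{L^2(0,\tau,L^p)}\bigr).
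\end{equation}
The constant $C$ depends only on $\Omega$ and $p$.
\end{theorem}

We use the classical pseudodifferential calculus on the closed surface $\Gamma$ (see \cite{HW,Tay}), and in particular the following facts. Operators of order $0$ are bounded on $L^q(\Gamma)$ for $1<q<\infty$. The Dirichlet-to-Neumann map has order $1$ and principal symbol $|\xi|$, and depends smoothly on the domain. Finally, if $k$ is smooth on $\R^3\setminus\{0\}$, even and homogeneous of degree $-3$, then $a\mapsto{\rm p.v.}\int_\Gamma k(x-y)(a(x)-a(y))\dd\sigma(y)$ has order $1$, and its principal symbol is found by replacing $\Gamma$ with its tangent plane.

Write points near $\Gamma$ as $y-h\nu(y)$ with $y\in\Gamma$ and $0\le h\le2\delta$. Extend $\nu$ to be independent of $h$, so that $\partial_\nu=-\partial_h$. Let $\Omega_h=\{x\in\Omega:{\rm dist}(x,\Gamma)>h\}$, and identify $\Gamma_h=\partial\Omega_h$ with $\Gamma$. Let $N_h$ be the Dirichlet-to-Neumann map of $\Omega_h$. Let $N_h^{-1}$ be its inverse on functions of mean zero, extended by zero on constants. Define, on each $\Gamma_h$,
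$$
\cT u=[u]_{\rm tan}-\nabla_{\Gamma_h}N_h^{-1}(\nu\cdot u),
$$
and, on tangent fields on $\Gamma$, $K=-\nabla_\Gamma N_0^{-1}\dv_\Gamma$. The operator $K$ is nonnegative in $L^2(\Gamma)$ and has principal symbol $\xi\otimes\xi/|\xi|$.

\begin{lemma}\label{lem:T}
If $\pi$ is harmonic in $\Omega$, then $\cT\nabla\pi=0$. If $u\in V$ is smooth, then
\begin{equation}\label{Tbc}
\cT u=u,\qquad\partial_\nu\cT u=[\partial_\nu u]_{\rm tan}-Ku\qquad\mbox{on }\Gamma,
\end{equation}
and $\|u\|_{L^q(\Omega\setminus\Omega_\delta)}\le C_q\|\cT u\|_{L^q(\Omega\setminus\Omega_\delta)}$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $\partial_\nu\pi=N_h\pi$ on $\Gamma_h$. Put $w=\nu\cdot u$. The condition $\dv u=0$ reads $\partial_hw=\dv_{\Gamma_h}[u]_{\rm tan}+w\dv\nu$. As $w=0$ on $\Gamma$, this gives \eqref{Tbc}. It also gives
$$
\partial_hw+\Lambda_hw=\dv_{\Gamma_h}\cT u,\qquad w|_{h=0}=0,\qquad\Lambda_h=-\Delta_{\Gamma_h}N_h^{-1}-\dv\nu .
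$$
The operator $\Lambda_h$ differs from $(1-\Delta_{\Gamma_h})^{1/2}$ by an operator of order $0$. Like the latter, it therefore has maximal $L^q$-regularity in $W^{-1,q}(\Gamma)$, with domain $L^q(\Gamma)$. If a norm-continuous family of operators with a common domain has maximal regularity at each value of the parameter, then so does the associated non-autonomous problem on a compact interval \cite{PS}. Hence $\|w\|_q\le C\|\cT u\|_q$ on $(0,\delta)\times\Gamma$. The definition of $\cT$ then bounds $[u]_{\rm tan}$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $p\ge3$ and $s=1-2/p$. Let $v$ be smooth on $\overline\Omega$ and tangent on $\Gamma$, and put $W=|v|^{p/2-1}v$. Then
$$
\langle Kv,|v|^{p-2}v\rangle_\Gamma\ge-2s^2\|\nabla W\|_{L^2(\Omega)}^2-C\|W\|^2_{L^2(\Gamma)} .
$$
\end{lemma}

\begin{proof}
Let ${\sf M}(y)=3\,y\otimes y/|y|^2-I$, a symmetric matrix of norm $2$. Consider the forms
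\begin{align*}
{\mathfrak n}(f,g)&=\frac1{4\pi}\iint_{\Gamma\times\Gamma}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^3},\\
{\mathfrak k}(f,g)&=\frac1{4\pi}\iint_{\Gamma\times\Gamma}\frac{(f(x)-f(y))\cdot{\sf M}(x-y)(g(x)-g(y))}{|x-y|^3}.
\end{align*}
If $\phi$ is even and homogeneous of degree $0$, then
$$
\frac1{2\pi}\int_{\R^2}\frac{1-\cos(\xi\cdot y)}{|y|^3}\,\phi(y)\dd y=\frac14\int_{S^1}|\xi\cdot\zeta|\,\phi(\zeta)\dd\zeta .
$$
Over a period, the integrals of $|\cos|$, $|\cos|^3$ and $|\cos|\sin^2$ are $4$, $8/3$ and $4/3$. So the result is $|\xi|$ for $\phi=1$, and $\xi\otimes\xi/|\xi|$ for the tangential block of ${\sf M}$. Up to operators of order $0$, ${\mathfrak n}$ is therefore the form of $N_0$, and ${\mathfrak k}$ restricted to tangent fields is the form of $K$.

Let $\gamma=p/2-1$. For $a,b\in\R^3$, expansion of both sides gives
\begin{multline*}
(a-b)\cdot{\sf M}(|a|^{2\gamma}a-|b|^{2\gamma}b)\\
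=(|a|^\gamma a-|b|^\gamma b)\cdot{\sf M}(|a|^\gamma a-|b|^\gamma b)-(|a|^\gamma-|b|^\gamma)^2\,a\cdot{\sf M}b .
\end{multline*}
Moreover $(|a|^\gamma-|b|^\gamma)^2|a||b|\le s^2(|a|^{\gamma+1}-|b|^{\gamma+1})^2$. Indeed, with $|a|/|b|=e^{2t}\ge1$ this is the convexity inequality $\sinh\gamma t\le\frac\gamma{\gamma+1}\sinh(\gamma+1)t$, and $s=\gamma/(\gamma+1)$. Hence
$$
{\mathfrak k}(v,|v|^{p-2}v)\ge{\mathfrak k}(W,W)-2s^2\,{\mathfrak n}(|W|,|W|).
$$
Replacing each form by the corresponding operator costs at most $C\|v\|_{L^p(\Gamma)}^p=C\|W\|^2_{L^2(\Gamma)}$. Finally $\langle KW,W\rangle_\Gamma\ge0$, and $\langle N_0|W|,|W|\rangle_\Gamma\le\|\nabla W\|_2^2$ by the Dirichlet principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let ${\mathcal D}=\|u_0\|_p+\|F\|_{L^2(0,\tau,L^p)}$. Assume first that $u_0$, $F$ and $\beta$ are smooth, that $u_0$ and $F$ vanish near $\Gamma$, and that $F$ and $\beta$ vanish near $t=0$. All compatibility conditions hold. Differentiation in time and elliptic regularity show that the variational solution $u$ and its pressure $\pi$ are smooth up to the boundary. The energy equality bounds $u$ in $L^\infty(0,\tau,H)\cap L^2(0,\tau,V)$ by $C{\mathcal D}$.

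\step1{The interior.}
Extend $u_0$ and $F$ by zero, and let $\tilde u$ be the solution of the Stokes system in $\R^3$ with these data. It solves a heat equation with right-hand side $\dv\tilde F$, where $\|\tilde F\|_p\le C\|F\|_p$. Testing with $|\tilde u|^{p-2}\tilde u$ bounds it in $L^\infty(0,\tau,L^p)\cap L^p(0,\tau,L^{3p})$ by $C{\mathcal D}$. In $\Omega$, the field $\curl(u-\tilde u)$ solves the homogeneous heat equation with zero initial value, and its space-time $L^2$ norm is at most $C{\mathcal D}$. Interior estimates for this equation, and then for $-\Delta(u-\tilde u)=\curl\curl(u-\tilde u)$, give $|u-\tilde u|\le C{\mathcal D}$ in $\Omega_\delta$. So the first two norms in \eqref{lin}, restricted to $\Omega_\delta$, are at most $C{\mathcal D}$.

\step2{Removal of the pressure.}
Let $\Delta\pi_0=\dv\dv F$ with $\pi_0=0$ on $\Gamma$. Duality with the $W^{2,p'}$ estimate for the Dirichlet problem gives $\|\pi_0\|_p\le C\|F\|_p$. The function $\pi-\pi_0$ is harmonic, and $G=F-\pi_0I$ vanishes on $\Gamma$. Let $\chi(h)$ be a cut-off equal to $1$ on $[0,\delta]$ and supported in $[0,2\delta)$, and put $v=\chi\cT u$. By Lemma~\ref{lem:T},
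$$
\partial_tv-\Delta v=\chi\cT\dv G+[\chi\cT,\Delta]u .
$$
On Cartesian components, $\Delta=\partial_h^2-(\dv\nu)\partial_h+\Delta_{\Gamma_h}$ is scalar. So the commutator has the form $\partial_hS_0+S_1$, with $S_i$ a smooth family of operators of order $i$ on $\Gamma$. Fix smooth vector fields $X_1,\dots,X_n$ that span the tangent spaces of $\Gamma$. Every operator of order $1$ can be written as $\sum X_iR_i+R$ with $R_i,R$ of order $0$. Therefore
\begin{equation}\label{veq}
\partial_tv-\Delta v=\partial_hg_0+\sum_iX_ig_i+g,
\end{equation}
where $g,g_0,\dots,g_n$ are obtained by applying such families of order $0$ to $(u,G)$. Their norms in $L^p(\Omega)$ are at most $C(\|u\|_p+\|F\|_p)$. Since $G=0$ on $\Gamma$, we also have $\|g_0\|_{L^p(\Gamma)}\le C\|u\|_{L^p(\Gamma)}$.

\step3{The $L^p$ energy estimate.}
Test \eqref{veq} with $\psi=|v|^{p-2}v$. With $W$ and $s$ as in Lemma~\ref{lem:K},
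$$
\nabla v:\nabla\psi=|\nabla W|^2-s^2\bigl|\nabla|W|\bigr|^2,\qquad|\nabla\psi|\le2|v|^{p/2-1}|\nabla W| .
$$
The boundary conditions give $u\cdot\partial_\nu u=-u\cdot\beta u-u\cdot(u\cdot\nabla)\nu\le C|u|^2$ on $\Gamma$. Only the sign of $\beta$ is used here. By \eqref{Tbc} and Lemma~\ref{lem:K},
$$
-\langle\partial_\nu v,\psi\rangle_\Gamma\ge-2s^2\|\nabla W\|_2^2-C\|W\|^2_{L^2(\Gamma)} .
$$
We obtain
\begin{multline*}
\frac1p\frac{\rm d}{{\rm d}t}\|v\|_p^p+(1-3s^2)\|\nabla W\|_2^2\\
\le C\|W\|_{L^2(\Gamma)}^2+C(\|u\|_p+\|F\|_p)\bigl(\|v\|_p^{p/2-1}\|\nabla W\|_2+\|v\|_p^{p-1}\bigr).
\end{multline*}
The condition $3s^2<1$ is exactly $p<3+\sqrt3$. By Lemma~\ref{lem:T} and Step~1, $\|u\|_p\le C(\|v\|_p+{\mathcal D})$. The trace inequality and Young's inequality then give
$$
\frac{\rm d}{{\rm d}t}\|v\|_p^p+c\|\nabla W\|_2^2\le C\|v\|_p^p+C({\mathcal D}+\|F\|_p)^2\|v\|_p^{p-2}.
$$
By Gronwall's lemma, $W$ is bounded by $C{\mathcal D}^{p/2}$ in $L^\infty(0,\tau,L^2)\cap L^2(0,\tau,H^1)$. This space embeds in $L^2(0,\tau,L^6)$ and in $L^{8/3}(0,\tau,H^{3/4})$, and traces of $H^{3/4}(\Omega)$ lie in $L^{8/3}(\Gamma)$. So $v$ satisfies \eqref{lin}. By Step~1 and Lemma~\ref{lem:T} with $q=p$ and $q=3p$, so does $u$.

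\step4{General data.}
Approximate $u_0$ and $F$ in their norms, and $\beta$ in $L^2$, by data as above, with $\beta_n$ nonnegative. Since $4p/3\ge4$, the solutions $u_n$ are bounded in $Y_\tau$. In the energy estimate for $u_n-u_l$, the term $\langle(\beta_n-\beta_l)u_l,u_n-u_l\rangle_\Gamma$ has time integral $O(\|\beta_n-\beta_l\|_2)$. Hence $u_n$ converges in ${\mathscr C}([0,\tau],H)\cap L^2(0,\tau,V)$. The limit solves (RS) and satisfies \eqref{lin}. It is unique by Lemma~\ref{lem:uniq}.
\end{proof}

\section{The Navier-Stokes system}\label{sec:NS}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\tau\le1$ and $X=L^4(0,\tau,L^6)$. This space contains $L^\infty(0,\tau,L^3)\cap L^3(0,\tau,L^9)$. Let $a$ solve (RS) with data $(u_0,0)$, and let $B(v,w)$ solve it with data $(0,-v\otimes w)$. Theorem~\ref{thm:lin} with $p=3$ gives
$$
\|a\|_X\le C_1\|u_0\|_3,\qquad\|B(v,w)\|_X\le C_1\|v\|_X\|w\|_X,
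$$
where $C_1$ depends only on $\Omega$. If $\|a\|_X\le1/(8C_1)$, then $v\mapsto a+B(v,v)$ is a contraction of the ball of radius $2\|a\|_X$. Its fixed point is a regular solution, with norm at most $C\|u_0\|_3$ in $X\cap L^\infty(0,\tau,L^3)$. It is unique by Lemma~\ref{lem:uniq}.

For part~1, write $u_0=u_0'+u_0''$ with $\|u_0'\|_3\le1/(16C_1^2)$ and $u_0''\in H\cap L^4$. Theorem~\ref{thm:lin} with $p=4$ bounds the linear evolution of $u_0''$ in $L^8(0,\tau,L^6)$. Thus $\|a\|_X\le1/(16C_1)+C\tau^{1/8}\|u_0''\|_4$, and $\tau$ can be chosen independently of $\beta$.

For part~2, small data allow $\tau=1$. By the energy equality, each interval of length $1/2$ on which the solution exists contains a time $t$ with $\|u(t)\|_3\le C\|u(t)\|_{H^1}\le C'\|u_0\|_2$, where $C'$ depends only on $\Omega$. If $\epsilon$ is small, we can restart at such a time for another unit of time. Repeating this gives the global solution and its bounds.
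\end{proof}

From now on $\Omega$ is as in Theorem~\ref{thm:blow}, and $\beta$ is given by \eqref{beta}, with $k_0$ from Theorem~\ref{thm:edge} and $t_{k_0}>0$. We write (RNS) as
\begin{equation}\label{mild}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}\bigl(u\times\curl u-\beta u\dd\sigma\bigr)(s)\dd s,
\end{equation}
where both terms in parentheses are regarded as elements of $V'$. If $|\langle f,\varphi\rangle|\le\|\varphi\|_2^{1/2}\|\varphi\|_V^{1/2}$ for all $\varphi\in V$, the spectral theorem gives $\|e^{-tA}f\|_V\le t^{-3/4}$. So by \eqref{sob}
\begin{equation}\label{kernel}
\begin{aligned}
\|e^{-tA}(v\times\curl w)\|_V&\le Ct^{-3/4}\|v\|_6\|w\|_V,\\
\|e^{-tA}(\beta v\dd\sigma)\|_V&\le Ct^{-3/4}\|\beta\|_{L^4(\Gamma)}\|v\|_6^{3/4}\|v\|_V^{1/4},
\end{aligned}
\end{equation}
with the same constant for all dilates of $\Omega$. By \eqref{size}, $\|\beta(t)\|_{L^4(\Gamma)}\le C(T-t)^{-1/4}$.

The contraction principle now gives, for each $u_0\in V$, a maximal solution $u\in{\mathscr C}([0,T^*),V)$ with $T^*\le T$. It is the regular solution on each shorter interval. If $T^*<T$, then $\|u(t)\|_V^4\ge c/(T^*-t)$ near $T^*$. For $t<T^*$, the map $\Phi_t:u_0\mapsto u(t)$ is defined and ${\mathscr C}^1$ near $u_0$, and its derivative is the solution operator of the linearized equation.

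\begin{lemma}\label{lem:dense}
For $t<T^*$, the derivative $\Phi_t'(u_0)$ has dense range in $V$.
\end{lemma}

\begin{proof}
A product of bounded operators with dense range has dense range. So it suffices to consider an interval $[s_0,s_1]$ on which $\beta$ does not depend on time. By Lemma~\ref{lem:bounded}, $\|v\times\curl v\|_2\le C\|v\|_V^{3/2}\|A_\beta v\|_2^{1/2}$. The Galerkin method with the eigenfunctions of $A_\beta$ therefore gives solutions that are bounded in $V$ and square integrable in $D(A_\beta)$, for a time depending only on the $V$-norm of the datum. By uniqueness, $u\in L^2(s_0,s_1,D(A_\beta))$. By Lemma~\ref{lem:bounded} again, $u\in L^2(s_0,s_1,L^\infty)$.

Let ${\mathcal U}(t,s)$ be the solution operator of $\partial_tw+A_\beta w+\PP(u\cdot\nabla w+w\cdot\nabla u)=0$. It is strongly continuous on $V$ by \eqref{kernel}. By the energy estimate it extends to $H$, with solutions square integrable in $V$. So it maps $H$ boundedly into $V$ for $s<t$.

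Let $\zeta\in V'$ vanish on ${\mathcal U}(s_1,s_0)V$. For $s<s_1$ put $z(s)={\mathcal U}(s_1,s)^*\zeta\in H$. Then $z(s_0)=0$, and $z$ solves the adjoint equation
$$
-\partial_sz+A_\beta z=\PP\bigl((\nabla z+\nabla z^\top)u\bigr),
$$
whose right-hand side has norm at most $2\|u\|_\infty\|z\|_V$ in $H$. For almost every $s$ we have $z(s)\in V$, and then $z\in H^1(s_0,s,H)\cap L^2(s_0,s,D(A_\beta))$. The backward uniqueness theorem of Bardos and Tartar \cite{BT} states that a function in this class with $z(s_0)=0$ and $\|-\partial_sz+A_\beta z\|_2\le n(s)\|z\|_V$, $n\in L^2$, vanishes identically. So $\zeta$ vanishes on ${\mathcal U}(s_1,s)V$ for all $s<s_1$. Letting $s\to s_1$ gives $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
We must show that ${\mathcal R}=\{u_0\in V:u\in L^4(0,T^*,L^6)\}$ is meagre.

\step1{Small solutions follow the linear flow.}
After the rescaling \eqref{rescale}, the interval $[t_k,t_{k+2}]$ and the bound on $\|\beta\|_{L^4(\Gamma)}$ do not depend on $k\ge k_0$. By \eqref{kernel} and Gronwall's lemma for the kernel $t^{-3/4}$, there are $\delta,C>0$, independent of $k$, with the following properties. If $|u(s)|_k\le\delta$ for some $s\in[t_k,t_{k+2}]$, then
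\begin{equation}\label{stab}
|u(t)|_k\le C|u(s)|_k\qquad\mbox{for }s\le t\le t_{k+2}.
\end{equation}
If $|u(t_k)|_k\le\delta$ and $|\tilde u(t_k)|_k\le\delta$, then the differences $w_i=u(t_i)-\tilde u(t_i)$ satisfy
\begin{equation}\label{error}
|w_{k+1}-U_kw_k|_{k+1}+|w_{k+2}-U_{k+1}U_kw_k|_{k+2}\le C\delta|w_k|_k\le|w_k|_k,
\end{equation}
where the last inequality is arranged by decreasing $\delta$. For $k\ge k_0$ define
$$
\Sigma_k=\{u_0\in V:\ T^*=T\mbox{ and }|u(t_i)|_i\le\delta\mbox{ for all }i\ge k\}.
$$

\step2{${\mathcal R}$ is contained in the union of the $\Sigma_k$.}
Let $u_0\in{\mathcal R}$, $g(t)=\|u(t)\|_6$ and $y(t)=\|u(t)\|_V$. By \eqref{mild} and \eqref{kernel}, for $s_0<t<T^*$,
$$
y(t)\le y(s_0)+C\int_{s_0}^t(t-s)^{-3/4}\bigl(gy+(T-s)^{-1/4}g^{3/4}y^{1/4}\bigr)\dd s .
$$
Convolution with $t^{-3/4}$ maps $L^2$ to $L^4$. The kernel $(t-s)^{-3/4}(T-s)^{-1/4}$ defines a bounded operator on $L^4$: substitute $T-s=\sigma(T-t)$ and use Minkowski's inequality to bound its norm by $\int_1^\infty(\sigma-1)^{-3/4}\sigma^{-1/2}\dd\sigma$. With norms taken over $(s_0,s_1)$, $s_1<T^*$, we obtain
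$$
\|y\|_4\le T^{1/4}y(s_0)+C\|g\|_4\|y\|_4+C\|g\|_4^{3/4}\|y\|_4^{1/4}.
$$
Choose $s_0$ so that $C\|g\|_{L^4(s_0,T^*)}\le1/2$. It follows that $y\in L^4(0,T^*)$, which forces $T^*=T$. Moreover $\int_{t_k}^{t_{k+1}}y^4\to0$, so the minimum of $|u(s)|_k$ over $[t_k,t_{k+1}]$ tends to $0$. By \eqref{stab}, $|u(t_k)|_k\to0$.

\step3{Each $\Sigma_k$ is nowhere dense.}
Take two data in $\Sigma_k$. With $w_i$ as above, put $a_i=|w_i|_i$, so that $a_i\le2\delta$ for $i\ge k$. By \eqref{H1}, \eqref{error} and $4\mu+1\le\mu^2$,
$$
4\mu a_{i+1}\le a_{i+2}+3\mu^2a_i\qquad\mbox{for }i\ge k .
$$
Thus $a_{i+1}>\mu a_i$ implies $a_{i+2}>\mu a_{i+1}$, and the sequence would then be unbounded. Hence $a_{k+1}\le\mu a_k$, and \eqref{error} gives
\begin{equation}\label{cone}
|U_kw_k|_{k+1}\le2\mu|w_k|_k .
\end{equation}

Suppose that $\Sigma_k$ is dense in an open ball, and fix $u_0\in\Sigma_k$ in this ball. By continuity, \eqref{cone} holds with $w_k=\Phi_{t_k}(u_0+\varepsilon v)-\Phi_{t_k}(u_0)$ for every $v\in V$ and all small $\varepsilon$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we see that it holds on the range of $\Phi_{t_k}'(u_0)$. By Lemma~\ref{lem:dense} it then holds on all of $V$, which contradicts \eqref{H2}.

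So ${\mathcal R}$ is meagre. By Baire's theorem its complement is dense, and in particular contains arbitrarily small data.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $(T-t)^{-1/2}$ in the first bound of \eqref{size} is replaced by $(T-t)^{-1/2+\varepsilon}$, with $0<\varepsilon\le1/4$ and the same support condition. Then the friction term in \eqref{mild} has a kernel bounded by $C(t-s)^{-1+\varepsilon}$, which is integrable. The contraction principle gives a solution bounded in $V$ up to time $T$ for all small $u_0\in V$. So the exponent in Theorem~\ref{thm:blow} cannot be improved.
\end{remark}

\end{document}
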